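\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\aut}{\mathfrak{aut}}
\newcommand{\type}[1]{\medskip\noindent{\bf Type #1.}}

\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Homogeneous CR-manifolds in dimension 4]{Homogeneous CR-manifolds in dimension 4:\\ a short proof and a corrected list}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, with no computer calculations, of the local classification of locally homogeneous 4-dimensional CR-submanifolds of $\C^3$. The list given by Beloshapka and Kossovskiy in 2009 turns out to be incomplete. Two of its families have to be enlarged, and a two-parameter family with non-solvable symmetry algebras has to be added. We prove the corrected theorem, including the pairwise inequivalence of the surfaces.
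\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a connected real-analytic generic submanifold of $\C^3$ of real dimension 4. Its complex tangent planes form a distribution $D$ of real rank 2 with a complex structure $J$. We call $M$ \emph{locally homogeneous} if its germs at all points are CR-equivalent. All our maps and vector fields are local and analytic. Analytic CR-functions extend holomorphically \cite{tomassini}, so CR-equivalence is the same as biholomorphic equivalence. For $o\in M$, the \emph{stability group} consists of the automorphisms of the germ $(M,o)$. The \emph{stability algebra} $\aut_oM$ consists of the germs of holomorphic vector fields that vanish at $o$ and whose real parts are tangent to $M$.

The corresponding problem in $\C^2$ was solved by E.~Cartan \cite{cartan}. He showed that a locally homogeneous hypersurface is locally equivalent to the hyperplane, to the sphere, or to a member of an explicit list of Levi non-degenerate non-spherical hypersurfaces. We take one member of this list from each equivalence class and call these \emph{Cartan's surfaces}. For hypersurfaces in $\C^3$ see \cite{FK,KL,loboda}. The intermediate case, which is our subject, was treated by V.~Beloshapka and I.~Kossovskiy \cite{BK}.

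Put $D^2=D+[D,D]$. The manifold $M$ is \emph{totally non-degenerate} if $D^2+[D,D^2]=TM$, and \emph{degenerate} otherwise. We use the coordinates $z=x+iy$, $w_j=u_j+iv_j$, $j=2,3$. The basic totally non-degenerate example is the \emph{cubic} $v_2=|z|^2$, $v_3=2|z|^2\re z$. Further examples are the tubes over affinely homogeneous non-planar curves in $\R^3$.

We shall need one more construction. Let $a,b,r$ be real numbers with $a^2+b^2=1$ and $br\ne a^2$. The form $2\tr(UV)$ is negative definite on $\mathfrak{su}(2)$ and has signature $(+,+,-)$ on $\mathfrak{sl}_2(\R)$. Put $G=SU(2)$ if the matrix $\left(\begin{smallmatrix}b&-a\\-a&r\end{smallmatrix}\right)$ is negative definite, and $G=SL_2(\R)$ otherwise. We can then choose $U,V$ in the Lie algebra of $G$ with
\[
2\tr U^2=b,\qquad 2\tr UV=-a,\qquad 2\tr V^2=r .
\]
Set
\begin{equation}\label{Mabr}
M_{a,b,r}=\{g\,e^{tB}:\ g\in G,\ t\in\R\}\subset SL_2(\C),\qquad B=-(b+ia)(U+iV).
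\end{equation}
We take $t$ small and regard $SL_2(\C)$ locally as $\C^3$. As we shall see, the choice of $U,V$ does not affect the CR-structure.

In the following list the numbering is that of \cite{BK}, and a star marks the entries that differ from \cite{BK}. We assume $y>0$ where logarithms or non-polynomial powers of $y$ occur, take $|y|<1$ in (3.5), and consider (3.6) near $y=1$, $v_3=0$.

\begin{main}
Every real-analytic locally homogeneous generic submanifold $M\subset\C^3$ of dimension 4 is locally CR-equivalent to exactly one of the surfaces below. All of these surfaces are locally homogeneous.

\medskip\noindent CASE 1: $\dim\aut_oM=\infty$ (the degenerate case).
\begin{itemize}
\item[(1.1)] $v_2=0,\ v_3=0$.
\item[(1.2)] $|z|^2+|w_2|^2=1,\ v_3=0$.
\item[(1.3)] $M^3\times\R$, where $M^3\subset\C^2_{z,w_2}$ is one of Cartan's surfaces and $\R\subset\C_{w_3}$.
\end{itemize}

\medskip\noindent CASE 2: $\dim\aut_oM=1$.
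\begin{itemize}
\item[(2.1)] The cubic, which is equivalent to $v_2=y^2,\ v_3=y^3$.
\end{itemize}

\medskip\noindent CASE 3: $\dim\aut_oM=0$. Here $\gamma,\delta$ are arbitrary real numbers.
\begin{itemize}
\item[(3.1)] $v_2=xe^y+\gamma ye^y,\ v_3=e^y$.
\item[(3.2)] $v_2=x/y+\gamma\ln y,\ v_3=1/y$.
\item[(3.3)] $v_2=xy^\alpha+\gamma y^{\alpha+1},\ v_3=y^\alpha$; \ $|\alpha|>1$, $\alpha\ne2$.
\item[(3.4)] $v_2=xy\ln y+\gamma y^2,\ v_3=y\ln y$.
\item[(3.5)] $v_2=x\sqrt{1-y^2}+\gamma\arcsin y,\ v_3=\sqrt{1-y^2}$.
\item[(3.6)] $v_2=xv_3+\gamma(v_3^2+y^2),\ \exp\bigl(\kappa\arctan\frac{v_3}{y}\bigr)=v_3^2+y^2$; \ $\kappa>0$.
\item[(3.7)$^*$] $v_2=e^y,\ v_3=e^{\beta x+\delta y}$; \ $\beta>0$.
\item[(3.8)] $v_2=e^{x+\alpha y}\cos\beta y,\ v_3=e^{x+\alpha y}\sin\beta y$; \ $\beta>0$, $(\alpha,\beta)\ne(0,1)$.
\item[(3.9)] $v_2=e^xy\cos y,\ v_3=e^xy\sin y$.
\item[(3.10)$^*$] $v_2=y^\alpha,\ v_3=y^\beta$; \ $\beta>1$, $\alpha\in(-\infty,0)\cup(1,\beta)$, $(\alpha,\beta)\ne(2,3)$.
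\item[(3.11)] $v_2=e^{\alpha y},\ v_3=e^y$; \ $0<|\alpha|<1$.
\item[(3.12)] $v_2=\cosh y,\ v_3=\sinh y$.
\item[(3.13)] $v_2=y\ln y,\ v_3=y^\alpha$; \ $\alpha\ne0,1$.
\item[(3.14)] $v_2=ye^y,\ v_3=e^y$.
\item[(3.15)] $v_2=y^2,\ v_3=e^y$.
\item[(3.16)] $v_2=y\ln^2y,\ v_3=y\ln y$.
\item[(3.17)] $v_2=e^y\cos\beta y,\ v_3=e^y\sin\beta y$; \ $\beta>0$.
\item[(3.18)] $v_2=y^\alpha\cos(\beta\ln y),\ v_3=y^\alpha\sin(\beta\ln y)$; \ $\beta>0$.
\item[(3.19)] $v_2=\cos y,\ v_3=\sin y$.
\item[(3.20)$^*$] $M_{a,b,r}$; \ $a^2+b^2=1$, $br\ne a^2$.
\end{itemize}
\end{main}

The list of \cite{BK} has only $\beta=1$ in (3.7) and only $\alpha>1$ in (3.10), and it does not contain (3.20). Thus \emph{the completeness assertion of the Main Theorem of \cite{BK} is false as stated}. For example, none of the locally homogeneous surfaces
\begin{gather}
\{v_2=e^y,\ v_3=e^{2x}\},\qquad \{v_2=1/y,\ v_3=y^2\},\notag\\
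\{|z|^2+|w_2|^2=1,\ v_3=\im(zw_2)/|z|^2\}\label{example}
\end{gather}
is equivalent to a surface in that list (for the last one see Remark \ref{explicit}). The other assertions of that theorem are true and are contained in ours. Throughout, we refer to the arXiv text of \cite{BK}; we have not compared it with the journal version.

The proof also gives the stability groups. This completes the list in Theorem 1.3 of \cite{BK}.

\begin{theorem}\label{stab}
The stability group is $\R^*$ for the cubic and $\mathbb Z_2$ for {\rm(3.2), (3.5), (3.12), (3.19), (3.20)}. It is trivial for all other surfaces of Case 3.
\end{theorem}

The only earlier proof known to us is that of \cite{BK}. It starts from the rigidity theorem of \cite{BES2}, the classification of 4-dimensional real Lie algebras and that of one-parameter affine groups in $\R^3$. Each algebra is realized by holomorphic vector fields. The orbits equivalent to the cubic are found with the help of Maple, and inequivalence is checked in nine separate cases. We use none of these steps. Instead we attach to $M$ seven real numbers, defined up to one scaling, which determine $M$. The Jacobi identity leaves four types of such numbers. The entries (3.1)--(3.19) then correspond to the possible configurations of the roots of a quadratic or cubic polynomial, so completeness and inequivalence are obtained together.

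The two main tools are not new. The frame in the proof of Proposition \ref{invariants} is an elementary version of the Cartan connection of Beloshapka, Ezhov and Schmalz \cite{BES}, and \eqref{flat} is a form of their flatness criterion; see also \cite{pocchiola,kruglikov}. The equations in the proof of Proposition \ref{types} were obtained and solved by Beschastnyi and Medvedev \cite{BM} for left-invariant sub-Riemannian Engel structures. Their solutions include the non-solvable algebras, in a family that they trace to Almeida and Gershkovich. Zhao \cite{zhao} used a similar method for complex Engel structures. Realizing invariant CR-structures by orbits of a real form, as in \eqref{Mabr}, goes back to Cartan; see \cite{BJ}. We prove directly what we need from these works. Our contribution is to combine these ideas into a classification of CR-manifolds, to compute the invariants of the surfaces, and to correct the list.

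Section 2 deals with the degenerate case and constructs the invariants. In Section 3 we compute them for the listed surfaces and prove both theorems.

\begin{remark}
The three omissions arise in Section 2 of \cite{BK}, as follows. For the algebras of type IV there, a solution $e^{y/l_2}$ is normalized to $e^y$, although the scale of $z$ is already fixed. For type VI, eigenvalues of mixed signs are left out of the family VIa. For types VII and VIII, the real part $B_1$ of the generator of the centre is discarded. The field generated by $B_1$ is a real combination of the three other fields along the real group, but in general not away from it.
\end{remark}

\section{Homogeneous CR-manifolds and their structure constants}

Besides the results of \cite{tomassini} and \cite{cartan} stated above, we use two standard facts.
\begin{itemize}
\item[(A)] On a locally homogeneous real-analytic CR-manifold, the values of the infinitesimal automorphisms span each tangent space \cite{zaitsev}. This is needed only in Proposition \ref{degenerate}.
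\item[(B)] A frame-preserving local diffeomorphism is determined, as a germ, by its value at one point. If two frames have the same constant bracket coefficients, then any point of the first manifold is sent to any point of the second by such a diffeomorphism. (Apply the Frobenius theorem to the graph.)
\end{itemize}

\begin{proposition}\label{degenerate}
A degenerate locally homogeneous $M$ is equivalent to exactly one of {\rm(1.1)--(1.3)}, and $\dim\aut_oM=\infty$.
\end{proposition}

\begin{proof}
By homogeneity, $D^2$ and $D^2+[D,D^2]$ have constant ranks. Hence $D^2$ is integrable, of rank 2 or 3. Its real first integrals are CR-functions, so they extend holomorphically. In rank 2 we take two independent first integrals as the coordinates $w_2,w_3$ and obtain (1.1).

In rank 3 we take one first integral, vanishing at $o$, as $w_3$. The leaf $N=M\cap\{w_3=0\}$ is a Levi non-degenerate hypersurface in $\C^2$. It is locally homogeneous, because equivalences send leaves to leaves. By (A) there is a holomorphic infinitesimal automorphism $\xi$ with $\xi w_3\ne0$ at $o$. The map $(\zeta,\tau)\mapsto\exp(\tau\xi)(\zeta,0)$, where $\zeta\in\C^2$ and $\tau\in\C$, is locally biholomorphic and takes $N\times\R$ onto $M$. The class of $M$ determines the class of the leaf $N$, and conversely. Cartan's theorem now gives (1.2) and (1.3).

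In all cases $\aut_oM$ contains the fields $w_3^k\,\partial/\partial w_3$, $k\ge1$.
\end{proof}

From now on $M$ is totally non-degenerate. The Lie bracket induces a nowhere zero linear map from $D$ to the line bundle $\operatorname{Hom}(D^2/D,\,TM/D^2)$. Its kernel is a line bundle $\ell\subset D$. For a non-vanishing section $X$ of $\ell$ put
\[
Y=JX,\qquad Z=[X,Y],\qquad W=[Y,Z].
\]
Then $X,Y,Z,W$ is a frame on $M$, and there are functions $a,b,c,p,q,r,s$ such that
\begin{equation}\label{structure}
[X,Z]=aX+bY+cZ,\qquad [Y,W]=pX+qY+rZ+sW.
\end{equation}
Conversely, suppose that a section $X$ of $D$ produces in this way a frame satisfying \eqref{structure}. Then $M$ is totally non-degenerate and $X$ is a section of $\ell$.

\begin{definition}
The section $X$ is \emph{special} if the seven functions in \eqref{structure} are constant. We then call them its \emph{structure constants}.
\end{definition}

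For a special section, the Jacobi identities $[X,W]=[Y,[X,Z]]$ and $[Z,W]=[X,[Y,W]]-[Y,[X,W]]$ give the two remaining brackets:
\begin{equation}\label{rest}
\begin{aligned}
{}[X,W]&=-aZ+cW,\\
[Z,W]&=(ar-cp)X+(br-cq)Y+(q-as)Z+aW.
\end{aligned}
\end{equation}
A map that preserves $X$ and $Y$ is CR. So, by (B), \emph{a manifold with a special section is locally homogeneous and is determined by the structure constants}. Replacing $X$ by $\mu X$, $\mu\in\R^*$, results in the \emph{scaling}
\begin{equation}\label{scaling}
(a,b,c,p,q,r,s)\mapsto(\mu^2a,\ \mu^2b,\ \mu c,\ \mu^3p,\ \mu^3q,\ \mu^2r,\ \mu s).
\end{equation}

On a surface $v_j=F_j(x,y)$, $j=2,3$, with the coordinates $x,y,u_2,u_3$, the distribution $D$ is spanned by
\begin{equation}\label{rigid}
e_1=\partial_x+\sum_j(F_j)_y\,\partial_{u_j},\qquad e_2=Je_1=\partial_y-\sum_j(F_j)_x\,\partial_{u_j},
\end{equation}
and $[e_1,e_2]=-\sum_j\Delta F_j\,\partial_{u_j}$. For the cubic, $X=-e_2$ gives $Y=e_1$, $Z=-4\partial_{u_2}-16x\partial_{u_3}$ and $W=-16\partial_{u_3}$. For $v_2=y^2$, $v_3=y^3$, the section $X=e_1$ gives $Z=-2\partial_{u_2}-6y\partial_{u_3}$ and $W=-6\partial_{u_3}$. In both cases all the structure constants are zero. This proves the equivalence stated in (2.1).

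\begin{proposition}\label{invariants}
Let $M$ be totally non-degenerate and locally homogeneous.
\begin{itemize}
\item[(i)] $M$ has a special section near each point.
\item[(ii)] Given a special section, $M$ is equivalent to the cubic if and only if
\begin{equation}\label{flat}
a=\frac{cs}{9},\quad b=-\frac{2c^2}{9},\quad p=-\frac{s^3}{36},\quad q=\frac{cs^2}{18},\quad r=-\frac{11s^2}{36}.
\end{equation}
\item[(iii)] If $M$ is not equivalent to the cubic, its special section is unique up to a constant factor. Hence two such manifolds are equivalent if and only if their structure constants differ by a scaling.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: a canonical frame.} Take any non-vanishing section $X$ of $\ell$, and let $X'=fX$ be another one. Then
\[
Z'=f^2Z+f(Xf)Y-f(Yf)X,\qquad W'\equiv f^3W+3f^2(Yf)Z\pmod D.
\]
Computing $[X',Z']$ modulo $D$ and $[Y',W']$ modulo $D^2$, we find
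\begin{equation}\label{cs}
c'=fc+3Xf,\qquad s'=fs+6Yf.
\end{equation}
Let $P$ be the bundle $\ell$ with the zero section removed. Write its points as $\rho X$ with $\rho\in\R^*$, and put $E=\rho\,\partial_\rho$. Lift $X,Y,Z,W$ to $P$ so that they annihilate $\rho$. With $c_0=c/3$ and $s_0=s/6$, define
\[
\hat X=\rho(X-c_0E),\quad \hat Y=\rho(Y-s_0E),\quad \hat Z=[\hat X,\hat Y],\quad \hat W=[\hat Y,\hat Z].
\]
For the section $X'$ the fibre coordinate is $\rho/f$, and the lifts of $X',Y'$ are $fX+(Xf)E$ and $fY+(Yf)E$. By \eqref{cs}, the fields $\hat X,\hat Y$ therefore do not depend on the choice of $X$. The field $\hat Z$ projects to $\rho^2Z$ modulo $D$, and $\hat W$ projects to $\rho^3W$ modulo $D^2$. Thus $E,\hat X,\hat Y,\hat Z,\hat W$ is a frame on $P$, and it is preserved by all CR-equivalences. Its fields are homogeneous in $\rho$ of degrees $0,1,1,2,3$.

\smallskip
\emph{Step 2: existence of a special section.} Expand $[\hat X,\hat Z]$ and $[\hat Y,\hat W]$, which have degrees 3 and 4, in this frame. The first bracket has no $\hat W$-component, because $[X,D^2]\subset D^2$. So every coefficient has the form $\rho^kI$, where $k\ge1$ and $I$ is a function on $M$. Call $M$ \emph{flat} if all these coefficients vanish identically.

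If $M$ is flat, the Jacobi identity gives $[\hat X,\hat W]=[\hat Z,\hat W]=0$ as well. Then $\hat X,\hat Y,\hat Z,\hat W$ span an integrable distribution transversal to the fibres. A leaf is a local section of $\ell$, and along it these four fields project to the frame of that section. The section is therefore special with zero constants, and $M$ is equivalent to the cubic.

If $M$ is not flat, fix a coefficient $\rho^kI$ that is not identically zero. By homogeneity it vanishes nowhere. The equation $|\rho^kI|=1$ singles out a pair of opposite sections of $\ell$, and this pair is preserved by all local equivalences. By \eqref{scaling} with $\mu=\pm1$ and by homogeneity, the seven functions of either section have constant absolute values. Being continuous, they are constant. This proves (i).

\smallskip
\emph{Step 3: the frame of a special section.} Now let $X$ be any special section. If $Q$ is a combination of $X,Y,Z,W$ with constant coefficients, then
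\[
[\hat X,\rho^kQ]=\rho^{k+1}\bigl([X,Q]-kc_0Q\bigr),\qquad [\hat Y,\rho^kQ]=\rho^{k+1}\bigl([Y,Q]-ks_0Q\bigr).
\]
Directly from the definition, $\hat Z=\rho^2(Z+s_0X-c_0Y)$. The two rules then give
\begin{align*}
\hat W&=\rho^3\bigl(W-3s_0Z-2s_0^2X+2c_0s_0Y\bigr),\\
[\hat X,\hat Z]&=\rho^3\bigl((a-2c_0s_0)X+(b+2c_0^2)Y\bigr),\\
[\hat Y,\hat W]&=\rho^4\bigl((p+6s_0^3)X+(q-6c_0s_0^2)Y+(r+11s_0^2)Z\bigr).
\end{align*}
So flatness is equivalent to \eqref{flat}. In particular, the cubic is flat, and (ii) follows. The same formulas show that all the functions $I$ are constant for this choice of $X$. Hence, if $M$ is not flat, $X$ is a constant multiple of the section singled out in Step 2. This proves (iii).
\end{proof}

It remains to find out which constants can occur.

\begin{proposition}\label{types}
The structure constants of a special section belong to exactly one of the following types, each of which is invariant under scaling.
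\begin{itemize}
\item[I.] $a=b=c=q=0$.
\item[II.] $b\ne0$, and for some $\nu\in\R$
\begin{equation}\label{nu}
a=\nu b,\quad p=-\nu^3bc,\quad q=-\nu^2bc,\quad r=\nu^2(b-c^2),\quad s=-2\nu c.
\end{equation}
\item[III.] $a=b=p=q=0$ and $c\ne0$.
\item[IV.] $c=p=q=s=0$ and $br\ne a^2$.
\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{structure} and \eqref{rest}, the Jacobi identity for $Y,Z,W$ reads
\[
(cp-ar)Z+(q-as)W+a[Y,W]=-p[X,Z]-qW+s[Z,W].
\]
Its $W$-, $Z$-, $Y$- and $X$-components give, in this order,
\begin{equation}\label{J1}
2q=as,\quad 2cp=-sq,\quad aq+bp=s(br-cq),\quad 2ap=s(ar-cp).
\end{equation}
Since $q-as=-q$, the Jacobi identity for $X,Z,W$ reads
\[
(br-cq)Z-q[X,Z]=b[Y,W]+2c[Z,W].
\]
Its $W$- and $Y$-components give
\begin{equation}\label{J2}
bs+2ac=0,\qquad bq+c(br-cq)=0.
\end{equation}

If $a=b=0$, then $q=0$ and $cp=0$, which is type I or III.

If $bc\ne0$, put $\nu=a/b$. The first equation in \eqref{J2} gives $s$, the first two in \eqref{J1} give $q$ and $p$, and the second in \eqref{J2} gives $r$. The result is \eqref{nu}.

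Two cases remain. If $b\ne0$ and $c=0$, we get successively $s=0$, $q=0$, $p=0$. If $b=0$ and $a\ne0$, we get successively $c=0$, $q=0$, $s=0$, $p=0$. In both cases the type is IV, unless $br=a^2$. If $br=a^2$, then $b\ne0$ and \eqref{nu} holds with $c=0$ and $\nu=a/b$.

The four types are plainly disjoint and invariant under \eqref{scaling}.
\end{proof}

\section{The classification}

We now exhibit a special section on each of the surfaces (3.1)--(3.20). We shall see that they realize, once each, all scaling classes of constants from Proposition \ref{types} that violate \eqref{flat}. A dot denotes $d/dt$.

\type{I} Encode the constants by the polynomial
\[
\chi(\lambda)=\lambda^3-s\lambda^2-r\lambda+p.
\]
Scaling multiplies its roots by $\mu$. Condition \eqref{flat} says that the roots are $s/6$, $2s/6$, $3s/6$.

Consider the tube over a curve $(y(t),v_2(t),v_3(t))$ such that $\dot y,\dot v_2,\dot v_3$ is a basis of solutions of the equation $\chi(d/dt)f=0$. In the coordinates $x,u_2,u_3,t$ on the tube take
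\[
X=\dot y\,\partial_x+\dot v_2\,\partial_{u_2}+\dot v_3\,\partial_{u_3},\qquad Y=JX=\partial_t.
\]
Then $Z=-\dot X$ and $W=-\ddot X$, where the dots act on the coefficients. The four fields form a frame, since the Wronskian does not vanish. We have $[X,Z]=0$ and $[Y,W]=-\dddot X=pX+rZ+sW$. So the tube has the prescribed constants.

The table lists the triples of roots of a real cubic polynomial up to a non-zero real factor. The parameters range as in the Main Theorem. In each entry, the indicated substitution for $y$ turns the equations of the surface into a curve of the required kind.
\[
\begin{array}{l|c|c||l|c|c}
\text{roots}&y&\text{surface}&\text{roots}&y&\text{surface}\\ \hline
1,\ \alpha,\ \beta&e^t&(3.10)&0,\ \alpha,\ 1&t&(3.11)\\
1,\ 2,\ 3&e^t&(2.1)&0,\ -1,\ 1&t&(3.12)\\
1,\ 1,\ \alpha&e^t&(3.13)&0,\ 1,\ 1&t&(3.14)\\
1,\ 1,\ 1&e^t&(3.16)&0,\ 0,\ 1&t&(3.15)\\
1,\ \alpha\pm i\beta&e^t&(3.18)&0,\ 1\pm i\beta&t&(3.17)\\
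&&&0,\ \pm i&t&(3.19)\\
&&&0,\ 0,\ 0&t&(2.1)
\end{array}
\]
The left half covers the triples without a zero root, and the right half those with one. Each class occurs exactly once. Only three distinct non-zero real roots call for a comment. Exactly one sign is shared by at least two of them. We make this sign positive and scale the least positive root to 1. The largest root is then some $\beta>1$, and the third root $\alpha$ either lies in $(1,\beta)$ or is negative. This gives the following statement.

\begin{proposition}\label{pI}
The surfaces {\rm(3.10)--(3.19)} correspond bijectively to the scaling classes of type I that violate \eqref{flat}.
\end{proposition}

\type{II} Here the data are the number $\nu=a/b$, which is unchanged by scaling, and the two non-zero roots of $\lambda^2-c\lambda-b$, which are multiplied by $\mu$. Substituting \eqref{nu} into \eqref{flat}, we see that all five conditions follow from the single one $b=-2c^2/9$. This one says that the roots are $c/3$ and $2c/3$.

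Consider a surface $v_2=x\psi+\varphi$, $v_3=\psi$, where $y,\psi,\varphi$ are functions of $t$ and $\dot y\ne0$. Put $L=(d/dt)^2-c\,d/dt-b$ and $\omega=\dot y\ddot\psi-\dot\psi\ddot y$, and assume that
\begin{equation}\label{ode}
L\dot y=L\dot\psi=0,\qquad \omega\ne0,\qquad L\dot\varphi=\nu\omega.
\end{equation}
We claim that this surface has the constants \eqref{nu}. The computation is valid for $b=0$ too.

In the coordinates $x,t,u_2,u_3$ put $E_1=\partial_x$, $E_2=\partial_{u_3}+x\partial_{u_2}$ and $E_0=[E_1,E_2]=\partial_{u_2}$. By \eqref{rigid}, $D$ is spanned by
\[
S=\dot y\,e_1=\dot yE_1+\dot\psi E_2+\dot\varphi E_0,\qquad T=JS=\partial_t-\dot y\psi E_0.
\]
The bracket with $T$ differentiates the coefficients of $E_0,E_1,E_2$ with respect to $t$. Put $\dot S=[T,S]$ and $K=[S,\dot S]=\omega E_0$. The fields $S,T,\dot S,K$ form a frame. By \eqref{ode} and its consequence $\dot\omega=c\omega$,
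\[
[T,\dot S]=c\dot S+bS+\nu K,\qquad [T,K]=cK,\qquad [S,K]=0.
\]
Take $X=T-\nu S$, so that $Y=-S-\nu T$, and put $n=1+\nu^2$. Then $\nu X+Y=-nS$, and we obtain in turn
\begin{align*}
Z&=-n\dot S,\\
[X,Z]&=-n(c\dot S+bS)=\nu bX+bY+cZ,\\
W&=n\bigl(K+\nu[T,\dot S]\bigr)=n^2K-\nu[X,Z],\\
[Y,W]&=-\nu c\,n^2K-\nu(cW-\nu bZ)=-2\nu cW+\nu^2bZ-\nu^2c\,[X,Z].
\end{align*}
Thus $X,Y,Z,W$ is a frame with the constants \eqref{nu}, as claimed.

The surfaces (3.1)--(3.6) satisfy \eqref{ode} with the following data.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c|c|c}
&y&\psi&\varphi&\text{roots}&\omega&\nu\\ \hline
(3.1)&t&e^t&\gamma te^t&0,\ 1&e^t&\gamma\\
(3.2)&e^t&e^{-t}&\gamma t&1,\ -1&2&-\gamma/2\\
(3.3)&e^t&e^{\alpha t}&\gamma e^{(\alpha+1)t}&1,\ \alpha&\alpha(\alpha-1)e^{(\alpha+1)t}&\frac{\alpha+1}{\alpha-1}\gamma\\
(3.4)&e^t&te^t&\gamma e^{2t}&1,\ 1&e^{2t}&2\gamma\\
(3.5)&\sin t&\cos t&\gamma t&\pm i&-1&-\gamma\\
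(3.6)&e^{\kappa t/2}\cos t&e^{\kappa t/2}\sin t&\gamma e^{\kappa t}&\frac\kappa2\pm i&(1+\frac{\kappa^2}4)e^{\kappa t}&\kappa\gamma
\end{array}
\]
In each row $\gamma\mapsto\nu$ is a bijection of $\R$. The first row has $b=0$ and will be used for type III. With $|\alpha|>1$ and $\kappa>0$, the other five rows list each real or complex conjugate pair of non-zero roots exactly once, up to a real factor. Condition \eqref{flat} holds only in the row (3.3) with $\alpha=2$. We conclude:

\begin{proposition}\label{pII}
The surfaces {\rm(3.2)--(3.6)} correspond bijectively to the scaling classes of type II that violate \eqref{flat}.
\end{proposition}

\type{III} Condition \eqref{flat} fails, since $b=0$ and $c\ne0$. A unique scaling makes $c=1$. The class is then determined by the roots of $\lambda^2-s\lambda-r$, with no freedom left.

The surface (3.1) has $b=0$ and $c=1$, so \eqref{nu} gives $a=p=q=0$, $r=-\gamma^2$ and $s=-2\gamma$. This is the case of a double root $-\gamma$.

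For distinct roots consider $v_j=e^x\psi_j(y)$, and take $X=e_1$, $Y=e_2$ from \eqref{rigid}. Then
\[
Z=-e^x\sum_jh_j(y)\,\partial_{u_j},\qquad h_j=\psi_j''+\psi_j,
\]
and $[X,Z]=Z$. Suppose that $h_2,h_3$ is a basis of solutions of $h''=sh'+rh$. Then $X,Y,Z,W$ is a frame and $[Y,W]=rZ+sW$, as required. It remains to choose $\psi_2,\psi_3$.

Let the roots be $\lambda=\alpha+i\beta$ and $\bar\lambda$, with $\beta>0$. If $\lambda\ne i$, take $\psi_2+i\psi_3=e^{\lambda y}$. Then $h_2+ih_3=(\lambda^2+1)e^{\lambda y}$, and the surface is (3.8). If $\lambda=i$, take $\psi_2+i\psi_3=ye^{iy}$. Then $h_2+ih_3=2ie^{iy}$, and the surface is (3.9).

For real roots $\lambda_2>\lambda_3$ take $\psi_j=e^{\lambda_jy}$, so that $v_j=\exp\im\bigl((\lambda_j+i)z\bigr)$. With $(\lambda_2+i)z$ as the new coordinate $z$, the surface becomes (3.7), where
\[
\delta+i\beta=\frac{\lambda_3+i}{\lambda_2+i},\qquad \beta=\frac{\lambda_2-\lambda_3}{1+\lambda_2^2}.
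\]
This is a bijection from $\{\lambda_2>\lambda_3\}$ onto $\{\beta>0\}$, with inverse $\lambda_2=(1-\delta)/\beta$, $\lambda_3=\delta\lambda_2-\beta$. We have shown:

\begin{proposition}\label{pIII}
The surfaces {\rm(3.1)} and {\rm(3.7)--(3.9)} correspond bijectively to the scaling classes of type III. None of these classes satisfies \eqref{flat}.
\end{proposition}

\type{IV} Since $br\ne a^2$, we have $(a,b)\ne(0,0)$. As $c=0$, condition \eqref{flat} fails. Scaling multiplies $(a,b,r)$ by $\mu^2$, so each class has a unique representative with $a^2+b^2=1$. Let $G,U,V,B$ be as in \eqref{Mabr}.

Traceless $2\times2$ matrices satisfy $UV+VU=\tr(UV)\cdot\mathrm{Id}$, and therefore $[U,[U,V]]=2\tr(U^2)V-2\tr(UV)U$. In our case this gives
\begin{equation}\label{UV}
[U,[U,V]]=aU+bV,\qquad [V,[U,V]]=-rU-aV.
\end{equation}
In particular, $[U,V]\ne0$. This matrix is orthogonal, with respect to the trace form, to the non-degenerate plane spanned by $U$ and $V$. Hence $U,V,[U,V]$ is a basis of the Lie algebra $\mathfrak g$ of $G$.

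We have $\mathfrak{sl}_2(\C)=\mathfrak g\oplus i\mathfrak g$, and the $i\mathfrak g$-component of $B$ is $-i(aU+bV)\ne0$. So the map $(g,t)\mapsto ge^{tB}$ is a generic immersion of $G\times\R$. Regard $U,V$ as left-invariant fields on $G$ and put
\[
X=U+b\,\partial_t,\qquad Y=V-a\,\partial_t.
\]
Their images are $g(U+bB)e^{tB}$ and $g(V-aB)e^{tB}$. Since $(a+ib)B=V-iU$, the second is $i$ times the first. Thus $X$ is a section of $D$ and $Y=JX$. By \eqref{UV},
\begin{gather*}
Z=[U,V],\qquad W=-rU-aV=-rX-aY+(br-a^2)\,\partial_t,\\
[X,Z]=aX+bY,\qquad [Y,W]=rZ.
\end{gather*}
The four fields form a frame because $br\ne a^2$, and it has the prescribed constants. This proves the last of our four statements.

\begin{proposition}\label{pIV}
The surfaces {\rm(3.20)} correspond bijectively to the scaling classes of type IV. None of these classes satisfies \eqref{flat}.
\end{proposition}

\begin{proof}[Proof of the Main Theorem and of Theorem \ref{stab}]
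The degenerate case is Proposition \ref{degenerate}; the products (1.1)--(1.3) are evidently degenerate and locally homogeneous. Each of the surfaces (2.1), (3.1)--(3.20) has a special section, so it is totally non-degenerate and locally homogeneous. By Proposition \ref{invariants}, a totally non-degenerate locally homogeneous $M$ is either equivalent to the cubic, or has as a complete invariant a scaling class of constants violating \eqref{flat}. By Propositions \ref{types} and \ref{pI}--\ref{pIV}, this class belongs to exactly one of the surfaces (3.1)--(3.20), and none of these is equivalent to the cubic.

It remains to find the stability groups. An automorphism of the germ $(M,o)$ preserves the canonical frame on $P$. By (B), it is determined by the image of one point of the fibre $P_o$. For the cubic, the dilations $(z,w_2,w_3)\mapsto(\mu z,\mu^2w_2,\mu^3w_3)$, $\mu\in\R^*$, act transitively on the fibre over the origin. So they form the whole stability group, and $\dim\aut_oM=1$.

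If $M$ is not equivalent to the cubic, an automorphism sends the section singled out in the proof of Proposition \ref{invariants} to itself or to its negative. Hence the stability group has at most two elements, and $\aut_oM=0$. By (B) and \eqref{scaling}, the second element exists if and only if $c=p=q=s=0$. In type I this means that the roots are $0,\pm1$ or $0,\pm i$ up to scaling, which gives (3.12) and (3.19). In type II it means $c=0$, which gives (3.2) and (3.5). It never holds in type III and always holds in type IV.
\end{proof}

\begin{remark}\label{explicit}
For $(a,b,r)=(0,-1,-1)$ we can take
\[
U=\frac12\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad V=-\frac i2\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad B=\begin{pmatrix}0&1\\0&0\end{pmatrix}.
\]
Then $M_{0,-1,-1}$ consists of the matrices
\[
\begin{pmatrix}z&tz-\bar w_2\\ w_2&tw_2+\bar z\end{pmatrix},\qquad |z|^2+|w_2|^2=1,\quad t\in\R.
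\]
Near the identity, holomorphic coordinates on $SL_2(\C)$ are given by the entries $z,w_2$ of the first column and by the ratio $w_3$ of the second entry of the first row to the first. On our surface $w_3=t-\bar w_2/z$, which gives the equations \eqref{example}. This surface is homogeneous under $SU(2)\times\R$ and totally non-degenerate, contrary to Proposition 2.8 of \cite{BK}.
\end{remark}

\end{document}
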